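\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=163mm,textheight=230mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bF}{\mathbb F}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
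\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title[The symmetric case for localities]{The symmetric case of the Local Structure Theorem for localities: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salati has classified the symmetric $p$-reduced normal subgroups of the parabolic subgroups with the basic property, in a locality with a large subgroup. His proof adapts two chapters of the memoir of Meierfrankenfeld, Stellmacher and Stroth, and refers to them for many steps. We give a direct proof, which starts from the same published theorems on $FF$-modules. The main change is in the orthogonal case, where a commutator calculation replaces pushing up and the amalgam method.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
The Local Structure Theorem \cite{MSS} describes the $p$-local subgroups of a finite group with a large $p$-subgroup. Building on \cite{HS}, Salati \cite{Sa} has begun to carry it over to localities, and so to saturated fusion systems. The following is assumed throughout; the terms are recalled in Sections~\ref{s:back} and~\ref{s:large}.

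\begin{hyp}\label{hyp}
$(\L,\Delta,S)$ is a $\K_p$-locality of objective characteristic $p$, $Q\le S$ is large in $\L$, and $\L$ is $Q$-replete.
\end{hyp}

The main result of \cite{Sa} is Theorem~D$\L$, the counterpart of \cite[Theorem D]{MSS}. It lists the possible actions of a subgroup $M\in\gM_\L(S)$ on a $p$-reduced normal subgroup $Y$ which has a conjugate $Y^x$ with $1\ne[Y,Y^x]\le Y\cap Y^x$. We state it as Theorem~D in Section~\ref{s:symm}. As in \cite{MSS} and \cite{Sa}, we apply the $Q!FF$-Module Theorem and examine its outcomes. The proof is shorter in three places.

The largest saving concerns the last assertion of the theorem, on natural $\Or^\epsilon_{2n}(2)$-modules. In \cite{Sa} it is deduced from Theorem~C$\L$, whose proof follows \cite[Chapter 3]{MSS}. That proof uses Baumann's argument and pushing up, takes over Lemmas 3.12--3.27 of \cite{MSS}, and ends with an amalgam theorem of Parmeggiani \cite{Pa}. We use none of this. The conjugate $Y^x$ provides an alternating commutator map. This map forces $2n=4$, and it then produces a normal $2$-subgroup of $M$ whose normalizer is too large.

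Second, one counting argument (Lemma~\ref{l:count}) verifies the hypothesis of the $Q!FF$-Module Theorem. It replaces the analysis of the generalized Fitting subgroup in \cite[4.5--4.8]{MSS}.

Third, conjugates of $Q$ are attached to elements of $S$ once and for all (Lemma~\ref{l:special}), so chains of conjugations that leave $S$ need no treatment. Together with the counting argument, this reduces the study of the non-simple modules from twenty-two steps to four.

\subsection{Organization of the paper}
Section~\ref{s:back} states the quoted results on modules and localities. Section~\ref{s:large} contains two lemmas on large subgroups and the basic property. Section~\ref{s:orth} treats the orthogonal case, and Section~\ref{s:symm} proves Theorem~D.

\subsection{Notes to the reader}
In the statement of Theorem~D$\L$ in \cite{Sa}, the group $\ov M$ and the module in case~(3) are printed with $Y_M$ in place of $Y$. The proof given there concerns $Y$, and so does our statement. Moreover, \cite{Sa} normalizes $Q$ so that it equals $Q^\bullet:=O_p(N_\L(Q))$. We allow any large $Q$ and write $Q^\bullet$ where it matters. Theorem~C$\L$ also covers asymmetric modules. We do not reprove that part, which Theorem~D does not need.

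Several ideas come from \cite{MSS} and \cite{Sa}. These are the use of the conjugate of $Q$ that centralizes a given vector, the invariance of the simple submodules in Lemma~\ref{l:tensor}, the parity argument of Lemma~\ref{l:swap}, the series in Lemma~\ref{l:sp}, and the proof of (5)(b). The idea of recovering the orthogonal module from a hyperplane and a conjugate of $Q$ is from \cite[3.8]{MSS}. The last step of Section~\ref{s:orth} is modelled on the kernel arguments of Ivanov and Shpectorov for amalgams of Petersen type \cite{IS}. No lemma of \cite{Sa}, or of Chapters 3 and 4 of \cite{MSS}, is quoted.

\section{Notation and necessary background}\label{s:back}

\subsection{Notation and conventions}
We write $X^\natural=X\setminus\{1\}$, and we write modules multiplicatively. An elementary abelian normal $p$-subgroup $Y$ of a group $G$ is \emph{$p$-reduced} if $O_p(G/C_G(Y))=1$, and $Y_G$ is the largest such subgroup.

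An elementary abelian $p$-group $A$ acting faithfully on $V$ is an \emph{offender} if $|A|\ge|V:C_V(A)|$. It is a \emph{best offender} if $|A||C_V(A)|\ge|B||C_V(B)|$ for all $B\le A$. A minimal non-trivial offender is a best offender.

We call $V$ a \emph{natural $\SL_2(q)$-wreath product module} for $G$ with respect to a $G$-invariant set $\K$ of subgroups if $\gen\K$ is the direct product of the groups $K\in\K$, $V$ is the direct product of the $[V,K]$, and each $K\cong\SL_2(q)$ acts naturally on $[V,K]$.

Two elementary remarks will be used. If $X$ is a normal $p$-subgroup of $G$ with $C_G(X)\le X$, then every element that centralizes the factors of a $G$-invariant series of $X$ lies in $O_p(G)$. Next, let $X$ be a self-dual simple $\bF_pR$-module, or the sum of two dual simple modules. A $p$-group $B$ that normalizes $R$ and the summands fixes a non-zero $R$-invariant pairing. Hence $X$ is self-dual for $B$, and
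\begin{equation}\label{e:dual}
|[X,B_0]|=|X:C_X(B_0)|\qquad\text{for all }B_0\le B.
\end{equation}

\subsection{Groups}
The next theorem is \cite[Theorem 4.6]{MS2} in the form \cite[Theorem C.24]{MSS}, with the list of \cite{MS1} inserted. We record only what we need.

\begin{theorem}[$Q!FF$-Module Theorem]\label{t:QFF}
Let $G$ be a finite group whose simple sections are known, with $O_p(G)=1$, and let $V$ be a faithful $\bF_pG$-module. Let $Q$ be a non-normal $p$-subgroup of $G$ with $N_G(B)\le N_G(Q)$ for all $1\ne B\le C_V(Q)$. Put $G^\circ=\gen{Q^G}$, and let $J$ be generated by the best offenders. Suppose that some quadratic offender does not centralize $G^\circ$. Then either
\begin{enumerate}[(A)]
\item $V$ is a natural $\SL_2(q)$-wreath product module with respect to a set $\K$ such that $J=\gen\K$, $G^\circ=O^p(J)Q$, and $Q$ is transitive on $\K$;
\end{enumerate}
or $R=F^*(J)$ is a quasisimple subgroup of $G^\circ$, $J/R$ is a $p$-group, $C_V(R)=1$, $W=[V,R]$ is faithful for $G$ and semisimple for $J$, and one of the following holds.
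\begin{enumerate}[(A),start=2]
\item $R$ is $\SL_n(q)$ with $n\ge3$, or a symplectic, unitary or orthogonal group, and $W$ is a sum of $m\ge2$ isomorphic natural modules. Moreover $G^\circ=RC_{G^\circ}(R)$, and $V=W$ unless $R$ is symplectic.
\item $p=2$, $J=R\cong\SL_4(q)$, and $V$ is the sum of a natural module and its dual.
\item $W$ is simple for $R$, and it is one of the following:
\begin{itemize}
\item a natural module for $\SL_n(q)$ $(n\ge3)$, $\Sp_{2n}(q)'$ $(n\ge2)$, $\SU_n(q)$ $(n\ge4)$ or $G_2(q)'$ $(p=2)$;
\item a natural module for one of the orthogonal groups in Theorem~D(4)(a), or for $\Omega_4^-(2)$ with $J\cong\Or_4^-(2)$;
\item the exterior square for $\SL_n(q)/\gen{(-\mathrm{id})^{n-1}}$ $(n\ge5)$, the spin module for $\Spin_7(q)$, a half-spin module for $\Spin_{10}^+(q)$, or the module of order $2^6$ for $3\cdot\Alt(6)$.
\end{itemize}
Here $G^\circ=R$, unless $G^\circ$ is $\Sp_4(2)$, $G_2(2)$, $3\cdot\Sym(6)$, or $\SU_4(q).2$ acting on the unitary module.
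\end{enumerate}
\end{theorem}

The following is part of the Best Offender Theorem \cite{MS1}; see also \cite[Theorem C.4]{MSS}.

\begin{theorem}\label{t:BO}
Let $A\ne1$ be an offender on one of the following modules $W$.
\begin{enumerate}[(a)]
\item For $G_2(q)$, the space $[W,A]$ has dimension $3$ and the normalizer of $A$ is a maximal parabolic subgroup (hence the stabilizer of a $1$-space of $[W,A]$).
\item For $\Spin_7(q)$, $A$ lies in the unipotent radical, of order $q^5$, of a parabolic subgroup of type $\Sp_4(q)$. The space $[W,A]$ is the $4$-dimensional fixed space of this radical.
\item For the exterior square, the half-spin module and $3\cdot\Alt(6)$, a Sylow $p$-subgroup contains exactly one non-trivial offender. Moreover $|A|=|W:C_W(A)|$ and $[W,A]=C_W(A)$. Respectively, $A$ is the centralizer of a hyperplane of the natural module, a unipotent radical of order $q^8$, or a group of order $4$.
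\end{enumerate}
\end{theorem}

In case (D) we have $|V:W|\le|H^1(R,W)|$. By \cite{JP} (see also \cite{MS1}), $H^1(R,W)$ has order $2$ for $\SL_3(2)$ and $\Omega_6^+(2)$, and order $q$ for $\Sp_{2n}(q)'$ with $p=2$. It vanishes for the other linear, symplectic and orthogonal modules in (D), and for the three modules in Theorem~\ref{t:BO}(c).

We also use the standard structure of the groups in (D), in particular the following facts. Put $K=\End_R(W)$. A $K$-linear $p$-element normalizing $R$ lies in $R$, except that for $p=2$ it may lie in $\Sp_4(2)$, $G_2(2)$ or the full orthogonal group. Suppose that $R\not\cong3\cdot\Alt(6)$, and call $v\in W^\natural$ \emph{$p$-central} if a Sylow $p$-subgroup of $R$ fixes it. These vectors form one $R$-orbit. The stabilizer of $Kv$ is a maximal parabolic subgroup, and $\gen{C_R(v),C_R(v')}=R$ if $v,v'$ are $p$-central with $Kv\neq Kv'$.

\subsection{Localities}
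We need the following from \cite[Section 2]{Ch}. The set $\Delta$ is closed under taking overgroups and conjugates in $S$, and $N_\L(X)$ is a group for $X\in\Delta$. If $X\in\Delta$ and $X^g\le S$, then conjugation by $g$ is an isomorphism $N_\L(X)\to N_\L(X^g)$. If also $(X^g)^h\le S$, then $gh$ is defined and induces the composite isomorphism. Every $p$-subgroup of $\L$ has order at most $|S|$.

That $\L$ is a $\K_p$-locality of objective characteristic $p$ means that each group $G=N_\L(X)$ with $X\in\Delta$ has only known simple sections and satisfies $C_G(O_p(G))\le O_p(G)$. All our calculations take place inside such groups.

\section{Localities with a large subgroup}\label{s:large}

That $Q$ is \emph{large} means that $C_\L(Q)\subseteq Q$ and $N_\L(B)\subseteq N_\L(Q)$ for all $1\ne B\le Z(Q)$. That $\L$ is \emph{$Q$-replete} means that all these $B$ lie in $\Delta$. Then every non-trivial normal subgroup of $S$ lies in $\Delta$. By \cite[Lemma 4.6]{HS}, $Q$ is weakly closed: $Q^g\le S$ implies $Q^g=Q$.

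Call $v\in S$ \emph{special} if $v=z^g$ for some $z\in Z(Q)^\natural$ and $g\in\L$. Then $\gen v\in\Delta$, and we put $Q_v=Q^g\le C_\L(v)$.

\begin{lemma}\label{l:special}
Let $v$ be special.
\begin{enumerate}[(a)]
\item $Q_v$ depends only on $v$. It is normal in $C_\L(v)$ and contains its centralizer in that group.
\item If $v^h\in S$, then $v^h$ is special and $Q_{v^h}=Q_v^h$.
\item Every $w\in (S\cap Z(Q_v))^\natural$ is special, and $Q_w=Q_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $z,z^k\in Z(Q)^\natural$. Then $Q^k\le C_\L(z^k)\le N_\L(Q)$, so $(Q^k)^n\le S$ for some $n\in N_\L(Q)$. As $(z^k)^n\in S$, the product $kn$ is defined. Weak closure gives $Q^{kn}=Q$, and so $Q^k=Q$. Hence $Q_v$ is well defined. The remaining statements follow by conjugation from the definition of a large subgroup.
\end{proof}

Let $S\le M\le\L$, and put $M^\dagger=MC_\L(Y_M)$ and $M^\circ=\gen{Q^M}$. We write $M\in\gM_\L(S)$ if $M$ has the \emph{basic property}:
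\begin{enumerate}[(i)]
\item $Y_M=Y_{M^\dagger}$, and $M^\dagger$ is the unique maximal one among the subgroups $G\ge M$ with $C_\L(O_p(G))\subseteq O_p(G)$;
\item $C_M(Y_M)$ is $p$-closed, and $C_M(Y_M)/O_p(M)\le\Phi(M/O_p(M))$.
\end{enumerate}

\begin{lemma}\label{l:basic}
Let $M\in\gM_\L(S)$ and $P=O_p(M)$. Then $N_\L(X)\le M^\dagger$ for every non-trivial normal $p$-subgroup $X$ of $M$. Moreover $C_M(P)\le P$, $P$ is a Sylow $p$-subgroup of $C_\L(Y_M)$, and $Y_M=\Omega Z(P)$.
\end{lemma}
\begin{proof}
We have $X\in\Delta$. The group $G=N_\L(X)$ satisfies $C_\L(O_p(G))=C_G(O_p(G))\le O_p(G)$, so $G\le M^\dagger$. Also $O_p(G)\le P$, whence $C_M(P)\le P$.

Since $Y_M$ is $p$-reduced, (ii) gives $P=C_S(Y_M)$. This is a Sylow subgroup of $C_\L(Y_M)$, and $Y_M\le\Omega Z(P)$. The preimage of $O_p(M/C_M(\Omega Z(P)))$ centralizes $Y_M$, so its $p$-elements lie in $P$. Hence $\Omega Z(P)$ is $p$-reduced.
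\end{proof}

\section{The orthogonal case}\label{s:orth}

Singular vectors are understood to be non-trivial. The transvection with non-singular centre $v$ is denoted by $t_v$.

\begin{theorem}\label{t:orth}
Let $p=2$, $M\in\gM_\L(S)$, $Y=Y_M$ and $\ov M=M/C_M(Y)$. Suppose that $\ov M\cong\Or^\epsilon_{2n}(2)$ and $\ov{M^\circ}\cong\Omega^\epsilon_{2n}(2)$, where $n\ge2$ and $(2n,\epsilon)\ne(4,+)$, and that $W=[Y,M]$ is the natural module. Suppose that $Y=W$, or that $\ov M\cong\Sym(8)$ and $Y$ is the $7$-dimensional quotient of the permutation module.

Let $x\in\L$ satisfy $Y^x\le S$ and $[W,W^x]\ne1$, and suppose that $W^x$ contains a non-singular vector $y$ of $W$. Then $\gen v\notin\Delta$ for every non-singular $v\in W$.
\end{theorem}

The non-singular vectors are conjugate in $M$. So we assume, for a contradiction, that they all generate members of $\Delta$. Put
\[
P=O_2(M),\qquad N=M^\dagger=N_\L(W),\qquad C=C_\L(y),\qquad O=O_2(C),\qquad H=y^\perp\le W.
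\]
Note that $C_\L(W)=C_\L(Y)$. For $h\in H\setminus\gen y$, exactly one of $h$ and $hy$ is singular.

\subsection{The centralizer of a non-singular vector}
Let $z\in W$ be singular. Then $z$ is special, $Q_z\le M$, and $\ov{Q_z}$ is a non-trivial normal $2$-subgroup of $C_{\ov M}(z)$. So $\ov{Q_z}$ is the group of Siegel transformations $T_{z,c}$ with $c\in z^\perp$. Here $[w,T_{z,c}]=z^{(w,c)}$ for $w\in z^\perp$, and $[w,T_{z,c}]\in c\gen z$ for $w\in W\setminus z^\perp$. In particular $\ov{Q_z}$ contains no transvection, $C_W(Q_z)=\gen z$, and
\[
z^\perp=[W,Q_z]=\{k\in Y\mid[k,Q_z]\le\gen z\}\le Q_z.
\]
(In the $7$-dimensional case, every $k\in Y\setminus W$ has a commutator of weight $2$ with $Q_z$.)

Call two non-perpendicular singular vectors $z,z'$ a \emph{hyperbolic pair}. For such a pair, $\gen{\ov{Q_z},\ov{Q_{z'}}}=\ov{M^\circ}$ and $\gen{z'^{Q_z}}=W$. Since $C_\L(z)$ normalizes $Q_z$, it follows that
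\begin{equation}\label{e:pair}
\text{an element of $C_\L(z)$ that maps $z'$ into $W$ lies in $N$.}
\end{equation}

\begin{lemma}\label{l:O}
We have $W\le O\le C_M(H)$ and $[O,W]\le\gen y$. No non-singular vector of $W$ is special. There is $g\in C$ with $[W,W^g]\ne1$.
\end{lemma}
\begin{proof}
Let $T$ be a Sylow $2$-subgroup of $C_M(H)$. It is also a Sylow subgroup of $C_N(H)$, and $\Omega Z(T)=C_Y(T)$ by Lemma~\ref{l:basic}. By the Frattini argument, $N_M(T)\cap C$ induces $\Sp_{2n-2}(2)$ on $H/\gen y$. This is the only minimal submodule of $C_Y(T)/\gen y$: in the $7$-dimensional case, $C_Y(T)$ is the permutation module for $\Sym(6)$. As $N_O(T)$ is a $2$-group normalized by $N_M(T)\cap C$, we get $[H,N_O(T)]\le\gen y$.

Each element of $N_O(T)$ therefore normalizes $H$ and centralizes a singular vector of $H$. By \eqref{e:pair} it lies in $N$. The image of $O\cap N$ lies in $O_2(C_{\ov M}(y))=\gen{t_y}$. Hence $N_O(T)\le C_N(H)$, so $N_O(T)\le T$, and so $O\le T$. Now $[O,W]\le\gen y$, and this gives $W\le O$.

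If $y$ were special, then $Q_y\le O$ would centralize a singular vector $z\in H$. This would give $Q_y=Q_z$, but $Q_z$ moves $y$. So $y$ is not special, and hence it is also non-singular in $W^x$. Take $g=xm$, where $m\in N^x$ maps $y^x$ to $y$.
\end{proof}

\begin{notation}
Put $V=\gen{W^C}$ and $U=\gen{H^C}$. For a non-singular vector $v=y^m$ with $m\in M$, put $V_v=V^m$ and $U_v=U^m$. These are normal subgroups of $C_\L(v)$, and Lemma~\ref{l:O} shows that
\[
W\le V_v\le M,\quad \ov{V_v}=\gen{t_v},\quad \Phi(V_v)\le\gen v,\quad U_v\le P\cap\Omega Z(V_v),\quad U_v\cap W=v^\perp.
\]
Let $M_1$ be generated by all $V_v$, and let $P_1$ be generated by all $V_v\cap P$. Both are normal in $N$. As $[C_\L(W),V_v]\le V_v\cap P$, we have $[C_\L(W),M_1]\le P_1$.
\end{notation}

\begin{lemma}\label{l:core}
Let $k\in U$. If the stabilizer in $M$ of the coset $kW$ is transitive on the non-singular vectors of $W$, then $k\in Y$.
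\end{lemma}
\begin{proof}
The stabilizer contains $V$, and hence $M_1$. Also $k\in U_vW$ for every non-singular $v$, so $k$ centralizes $P_1\ge[M_1,P]$. As $[k,M_1,P]=1$, the Three Subgroups Lemma gives $[k,P]\le C_P(M_1)$. The latter is normal in $M$ and meets $Y=\Omega Z(P)$ trivially, so it is trivial. Thus $k\in\Omega Z(P)$.
\end{proof}

\subsection{An alternating map}
Let $g\in C$ be any element with $[W,W^g]\ne1$, and let $v\in W\setminus H$ be non-singular. Choose $b\in W^g\setminus H^g$, so that $b$ induces $t_y$ on $W$. Choose an involution $d\in V_v$ inducing $t_v$. Then $y^{db}=v$, so
\[
\theta\colon U\to U_v,\qquad\theta(u)=u^{db},
\]
is an isomorphism, and $\theta(H)=v^\perp$.

\begin{lemma}\label{l:theta}
\leavevmode
\begin{enumerate}[(a)]
\item The map $(u,u')\mapsto[u,\theta(u')]\in U\cap U_v$ is bilinear and alternating, and hence symmetric.
\item If $\theta(u)$ centralizes $H^g$, then $u\in V_v$.
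\item $H^g\cap V_v=\gen y$ and $H^g\cap U_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The abelian groups $U$ and $U_v$ lie in $P$ and normalize each other, so the map is bilinear. Put $s=\theta(u)$ and $t=[s,b]=su^d$. Then $t\in V$, and $tu=s[d,u]\in V\cap V_v$. As $u\in\Omega Z(V)$, we get $t^2=(tu)^2\in\gen y\cap\gen v=1$. Since $t$ is the product of $s$ and $s^b$, it follows that $s$ centralizes $t$. Also $s\in Z(V_v)$ centralizes $tu$. Hence $[u,s]=1$.

(b) By \eqref{e:pair}, conjugated by $g$, the element $s$ normalizes $W^g$. It induces at most the transvection with centre $y$. So $su^d=[s,b]\in\gen y$, whence $u^d\in V_v$ and $u\in V_v$.

(c) Suppose that $w\in (H^g\cap V_v)\setminus\gen y$. We have $[w,d]\in\gen v$ and $[y,d]=v$. Replacing $w$ by $wy$ if necessary, we may assume that $d\in C_\L(w)$. Then every normal subgroup of $C_\L(w)$ that contains $y$ also contains $v$. Note that $v$ induces a transvection on $W^g$.

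If $w$ is singular in $W^g$, then $Q_w$ is such a normal subgroup, but it induces no transvection on $W^g$. If $w$ is non-singular in $W^g$, then by Lemma~\ref{l:O} the centre of $O_2(C_\L(w))$ is such a normal subgroup, but it centralizes $W^g$. Both cases are contradictory. Finally $y\notin U_v$, since $d$ moves $y$.
\end{proof}

We conjugate this configuration back to $H$. For $h,h'\in H$ put
\[
\sigma(h)=\theta(h^g)^{g^{-1}}\in C,\qquad\beta(h,h')=[h,\sigma(h')]\in U.
\]
Then $\sigma$ is a homomorphism, and $\beta$ is alternating and bilinear. The values of $\beta$ are centralized by $\sigma(H)$, and they generate a group meeting $H$ trivially. Moreover,
\begin{equation}\label{e:sigma}
\text{for $h\in H\setminus\gen y$, the element $\sigma(h)$ centralizes no hyperbolic pair in $H$.}
\end{equation}
Indeed, it would otherwise normalize $H$ by \eqref{e:pair}. It would then centralize $H$, contrary to Lemma~\ref{l:theta}(b),(c).

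Let $z_1,z_2$ be a hyperbolic pair in $H$, and put
\[
y_i=yz_i,\qquad\ell=\gen{y_1,y_2},\qquad F=\gen{V_{y_1},V_{y_2}},\qquad j=\beta(z_1,z_2).
\]
The vectors in $\ell^\natural$ are non-singular, and $j\notin H$ by \eqref{e:sigma}. The element $\sigma(z_i)$ centralizes $y_i$, so it normalizes $V_{y_i}\ge H$. Therefore
\begin{equation}\label{e:j}
j\in V_{y_1}\cap V_{y_2}\qquad\text{and}\qquad[j,F]\le\ell.
\end{equation}

\begin{lemma}\label{l:n2}
We have $n=2$.
\end{lemma}
\begin{proof}
Put $z=z_1$ and $s=\sigma(z)$. As $s$ normalizes $Q_z$, the group $Q_z$ acts on $W^s$ by Siegel transformations. We show that $s$ centralizes $H\cap z^\perp$. For $n\ge3$ this subspace contains a hyperbolic pair, contrary to \eqref{e:sigma}.

Let $a\in Q_z\cap P$, and put $c=[j,a]=[z_2^s,a]\in U\cap(z^\perp)^s$. Then $[c,Q_z]\le\gen z$, and $c\in V_{y_2}$ by \eqref{e:j}. So $Q_z$ and $V_{y_2}$ stabilize $cW$. The group they generate covers $\ov{M^\circ}$, because $t_{y_2}$ maps $z$ to a vector not perpendicular to $z$. By Lemma~\ref{l:core}, $c\in Y$, and so $c\in z^\perp$. Thus $c\in H\cap H^s$, and therefore $\beta(c,z)=1$.

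Choose $f\in F$ interchanging $y_1$ and $y_2$. Then $c^f=[j,a^f]$ and $a^f\in Q_{z_2}\cap P$. The same argument gives $\beta(c^f,z_2)=1$. Write $c=c_0y_1^e$ with $c_0\perp\ell$, so that $c^f=c_0y_2^e$. Then $\sigma(c_0)$ centralizes $z_1$ and $z_2$, and \eqref{e:sigma} gives $c_0\in\gen y$. Hence $c\in\gen{y,z}$, which means that $a$ centralizes $(H\cap z^\perp)^s$.

Now let $h\ne z$ be a singular vector in $H\cap z^\perp$, and put $k=\beta(h,z)=hh^s$. We have just shown that $[k,Q_z\cap P]=1$. Also $[k,Q_z]\le\gen z$, and by the symmetry of $\beta$ we have $[k,Q_h]\le\gen h$. So $a\mapsto[k,a]$ is a homomorphism $\ov{Q_z}\to\gen z$, and it agrees with $a\mapsto[w,a]$ for some $w\in z^\perp$. Thus $k_1=kw$ lies in $Z(Q_z)$, and $[k_1,Q_h]\le W$. Since $C_{Q_h}(z)$ normalizes $Z(Q_z)$,
\[
[k_1,C_{Q_h}(z)]\le W\cap Z(Q_z)=\gen z.
\]
Applying this to an element that induces $T_{h,y}$, we see that $w\perp h$. Hence $[k_1,Q_h]\le\gen h$, and $C_{Q_h}(z)$ centralizes $k_1$. As $|Q_h:C_{Q_h}(z)|=2$ and $[z,Q_h]=\gen h$, one of $k_1$ and $k_1z$ is centralized by $Q_h$. Since $Q_h\neq Q_z$, that element is trivial by Lemma~\ref{l:special}(c). So $k\in U\cap W=H$, and $k=1$. The vectors $y$, $z$ and these $h$ span $H\cap z^\perp$, so we are done.
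\end{proof}

\subsection{The proof of Theorem~\ref{t:orth}}
Now $\ov M\cong\Or_4^-(2)\cong\Sym(5)$, and $Y=W$ consists of the even subsets of $\{1,\dots,5\}$. The non-singular vectors are the pairs $y_{ab}$. We take $y=y_{12}$, and we abbreviate $V_{y_{ab}}$ to $V_{ab}$, and similarly for other symbols. Let $\ell_{ab}$ be the fours group whose involutions are the three pairs disjoint from $\{a,b\}$. Then $\ell=\ell_{12}$ and $H=\ell\times\gen y$.

A \emph{point} is a $C$-conjugate of $y_{34}$. If $u$ is a point, then $uy$ is special while $u$ is not, so $uy$ is not a point. A \emph{plane} is a subgroup $\Pi\le U$ of order $8$ which contains $\ell$ and on which $N_C(\Pi)$ induces $\GL_3(2)$.

\begin{lemma}\label{l:plane}
Some plane is normalized by $C_M(y)$.
\end{lemma}
\begin{proof}
Put $U^+=U\cap V_{y_1}\cap V_{y_2}$. This group is normalized by $P$, and $[U^+,F]\le\ell$. For non-singular $v\notin H$, the groups $V$, $F$ and $V_v$ together cover $\ov M$. So Lemma~\ref{l:core} gives $U^+\cap V_v=H$. It follows that $[U^+,P_1]\le H$.

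Let $u\in U^+\setminus H$ be a point. Then $[u,P_1]$ is an $F$-invariant subgroup of $H$. It does not contain $y$, since $uy$ is not a point. It is non-trivial: by Lemma~\ref{l:theta}(b), $\theta(u)$ does not centralize $H^g$, so by symmetry $u$ does not centralize $\theta(H^g)\le P_1$. Hence
\[
[u,P_1]=\ell.
\]
This applies to the point $y_2^{\sigma(z_1)}=y_2j$. So on $\ell\gen j$ the group $P_1$ induces all transvections with axis $\ell$, while $\sigma(\ell)$ induces all transvections with centre $j$. Therefore $\ell\gen j$ is a plane.

Let $\Pi$ be any plane. The stabilizer of $y_i$ in $N_C(\Pi)$ normalizes $V_{y_i}$ and is transitive on $\Pi\setminus\gen{y_i}$, so $\Pi\le U^+$. Hence $\Pi$ lies in
\[
U^0=\{u\in U^+\mid[u,P_1]\le\ell\}.
\]
Moreover, $\Pi^\natural$ is the set of points in $\Pi H$. So distinct planes give distinct involutions of $U^0/H$.

Define $\theta$ with $v=y_{13}$. For $u\in U^0$ we have
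\[
[U,\theta(u)]\le U\cap[P_1,u]^{db}\le U\cap\ell_{13}=\gen{y_{45}}.
\]
By Lemma~\ref{l:theta}(b), this embeds $U^0/H$ in $\Hom(\ell^g,\gen{y_{45}})$. So there are at most three planes.

Suppose that there are at least two. Then the embedding is onto. Using also $v=y_{14}$, we see that $N_C(\ell\times\ell^g)$ induces all of $\Hom(\ell^g,\ell)$ on $\ell\times\ell^g$. The same holds for $g^{-1}$ in place of $g$, and conjugating by $g$ shows that $\Hom(\ell,\ell^g)$ is induced too. These two groups generate $\GL_4(2)$, so there are three planes. In either case the number of planes is odd, and $P$ normalizes one of them, say $\Pi$.

Finally, $M=M_1C_M(Y)$, so $M=M_1P$ by part (ii) of the basic property. Hence $M/P$ is generated by involutions, and it is a central extension of $\Sym(5)$ by the group $C_M(Y)/P$ of odd order. Such an extension splits, so $C_M(Y)=P$. Thus $C_M(y)=PVF$, and this group normalizes $\Pi$.
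\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orth}]
Let $\Pi$ be as in Lemma~\ref{l:plane}, and put $L=N_C(\Pi)$. For $y_{ab}=y^m$ with $m\in M$, put $\Pi_{ab}=\Pi^m$ and $X_{ab}=\Pi_{ab}\gen{y_{ab}}$, and choose $u_{ab}\in\Pi_{ab}\setminus\ell_{ab}$. Write $X=X_{12}$. The ten groups $X_{ab}$ generate a normal subgroup $E\le P$ of $M$, and $E/W$ is elementary abelian.

Put $z=yy_{34}$ and $L_z=C_L(z)$. Choose $r\in Q_z$ interchanging $y$ and $y_{34}$. Then $[L_z,r]\le Q_z\cap C\le L_z$, so $r$ normalizes $L_z$. From $X=\gen{H^{L_z}}$ and $W=HH^r$ we obtain
\[
XX_{34}=\gen{W^{L_z}}.
\]

By \eqref{e:pair}, $N_L(\ell)=C_M(y)N_{L_z}(\ell)$ normalizes $W$. So each of the seven lines $\lambda=\ell^l$ of $\Pi$, where $l\in L$, determines the involution $e_\lambda$ that generates $W^lX/X\le V/X$. The three $e_\lambda$ with $y_{34}\in\lambda$ generate $XX_{34}/X$, which has order at most $4$. Every line meets $\ell$, so
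\[
E_1=X_{12}X_{34}X_{35}X_{45}=\gen{W^L}
\]
is normalized by $L$.

The three $e_\lambda$ through a point are permuted transitively by the stabilizer of that point. So they are either equal or have product $1$. In the first case $E_1=XW$. In the second case, consider the three lines through a point outside $\ell$; modulo $XW$ they give $u_{34}$, $u_{35}$ and $u_{45}$. In both cases
\begin{equation}\label{e:rel}
u_{34}u_{35}u_{45}\in\gen{u_{12}}W,
\end{equation}
and the same holds after any permutation of the indices.

The group $E_0=E_1E_1^r=E_1X_{15}X_{25}$ is normalized by $L_z$. We claim that every $c\in C_\L(E_0)$ centralizes $E$. The element $c$ centralizes $W$, $\Pi$ and $M_1/P_1$, so it normalizes every $\Pi_{ab}$. Hence $f_{ab}=[u_{ab},c]$ lies in $\ell_{ab}$, and $k\mapsto[k,c]$ is a homomorphism $E\to W$. We know that $f_{ab}=1$ for $ab\in\{12,34,35,45,15,25\}$. The conjugates of \eqref{e:rel} with $u_{35}$, $u_{15}$ and $u_{45}$ on the right give
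\[
f_{14}=f_{24},\qquad f_{24}=f_{23},\qquad f_{23}=f_{13}.
\]
The common value lies in $\ell_{13}\cap\ell_{14}\cap\ell_{23}=1$. This proves the claim.

Thus $B=C_\L(E_0)=C_\L(E)$ is normalized by both $L_z$ and $M$. We have $W\le O_2(B)$, and $O_2(B)\le P$ because $P$ is a Sylow subgroup of $C_\L(W)$. Lemma~\ref{l:basic} gives $L_z\le N_\L(O_2(B))\le N$. So $L_z$ normalizes $U\cap W=H$. This contradicts $X=\gen{H^{L_z}}$.
\end{proof}

\section{The symmetric case}\label{s:symm}

An abelian subgroup $Y\in\Delta$ is \emph{symmetric} if there is $x\in\L$ with $Y^x\le S$ and $1\ne[Y,Y^x]\le Y\cap Y^x$.

\begin{thmD}[{\cite[Theorem D$\L$]{Sa}}]
Assume Hypothesis~\ref{hyp}. Let $M\in\gM_\L(S)$, and let $Y$ be a symmetric, $p$-reduced, elementary abelian normal $p$-subgroup of $M$. Put $\ov M=M/C_M(Y)$. Then one of the following holds, for some power $q$ of $p$.
\begin{enumerate}[(1)]
\item $\ov{M^\circ}\cong\SL_n(q)$ with $n\ge3$, and $Y$ is a natural module.
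\item $\ov{M^\circ}\cong\Sp_{2n}(q)$ with $n\ge2$, or $\ov{M^\circ}\cong\Sp_4(2)'$, and $[Y,M^\circ]$ is a natural module. If $Y\ne[Y,M^\circ]$, then $p=2$ and $|Y:[Y,M^\circ]|\le q$. If $Y\not\le Q^\bullet$, then $p=2$ and $[Y,M^\circ]\not\le Q^\bullet$.
\item $Y$ is a natural $\SL_2(q)$-wreath product module for $\ov M$ with respect to a unique set $\K$. Moreover $\ov{M^\circ}=O^p(\gen\K)\ov Q$, and $Q$ is transitive on $\K$. If $Y=Y_M$, then $Y_M=Y_{M^\circ S}$.
\item $Y\not\le Q^\bullet$, and one of the following holds.
\begin{enumerate}[(a)]
\item $Y$ is a natural module for $\ov{M^\circ}$, which is $\Omega^+_{2n}(q)$ $(2n\ge6)$, $\Omega^-_{2n}(q)$ $(p=2,\ 2n\ge6)$, $\Omega^-_{2n}(q)$ $(p$ odd, $2n\ge8)$, or $\Omega_{2n+1}(q)$ $(p$ odd, $2n+1\ge7)$.
\item $\ov{M^\circ}\cong\SL_n(q)/\gen{(-\mathrm{id})^{n-1}}$ with $n\ge5$, and $Y$ is the exterior square of a natural module.
\item $\ov{M^\circ}\cong\Spin_{10}^+(q)$, and $Y$ is a half-spin module.
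\item $\ov{M^\circ}\cong\SL_n(q)\circ\SL_m(q)$ with $p$ odd, $n,m\ge2$ and $n+m\ge5$, and $Y$ is the tensor product of natural modules.
\end{enumerate}
\item $\ov M\cong\Or^\epsilon_{2n}(2)$ and $\ov{M^\circ}\cong\Omega^\epsilon_{2n}(2)$, with $2n\ge4$ and $(2n,\epsilon)\ne(4,+)$, and $[Y,M]$ is a natural module. Moreover:
\begin{enumerate}[(a)]
\item if $Y\ne[Y,M]$, then $\ov M\cong\Or_6^+(2)$ and $|Y:[Y,M]|=2$;
\item $C_\L(y)\not\subseteq M^\dagger$ for some non-singular $y\in[Y,M]$;
\item if $Y=Y_M$, then $\gen y\notin\Delta$ for every non-singular $y\in[Y,M]$.
\end{enumerate}
\end{enumerate}
\end{thmD}

\subsection{The symmetric pair}
\begin{notation}
Fix $x$ as in the definition, and put $Y_1=Y$, $Y_2=Y^x$ and $N_i=N_\L(Y_i)$. Throughout, $\{i,j\}=\{1,2\}$. By Lemma~\ref{l:basic}, $N_1=M^\dagger=MC_\L(Y)$. So $\ov{N_i}=N_i/C_\L(Y_i)$ is isomorphic to $\ov M$. For $B\le Y_j$ we write $\ov B$ for the image of $B$ in $\ov{N_i}$.

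An object defined for $Y$ receives the index $1$, and its conjugate under $x$ receives the index $2$. Let $\A_1$ be the set of $N_1$-conjugates of $C_Y(Q)$, and let $\V_1$ be the set of their non-trivial elements. The roles of the two indices are interchangeable.
\end{notation}

Every $v\in\V_i$ is special, with $Q_v\le N_i$ and $C_{Y_i}(Q_v)\in\A_i$. By Lemma~\ref{l:special}, distinct members of $\A_i$ meet trivially. If a member of $\A_1$ meets a member of $\A_2$ non-trivially, then both lie in the centre of the same $Q_v$, so they commute. Note also that
\begin{equation}\label{e:both}
Q_v\le N_1\cap N_2\qquad\text{for all }v\in\V_1\cap\V_2.
\end{equation}

\begin{lemma}\label{l:count}
If $Y_j$ normalizes $B\in\A_i$, then it centralizes $B$. The triple $(\ov M,\ov Q,Y)$ satisfies the hypothesis of Theorem~\ref{t:QFF}.
\end{lemma}
\begin{proof}
Let $G$ be the centralizer of $\gen{\A_1}$ in $\ov{N_1}$. This normal subgroup normalizes $\ov Q$, so $[G,\ov Q]\le G\cap\ov Q\le O_p(G)=1$. By Thompson's $P\times Q$-Lemma, $G$ is a $p$-group, and hence $G=1$. So $\ov{N_i}$ is faithful on $\gen{\A_i}$.

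Let $Y_j$ normalize $B\in\A_i$, and let $a\in B$. Then
\[
|Y_j:C_{Y_j}(a)|=|[Y_j,a]|\le|[Y_j,B]|<|B|.
\]
So $a$ centralizes a non-trivial element of each $B'\in\A_j$, and therefore normalizes $B'$. Now $[B',a]\le B\cap B'$, and we conclude that $[B',a]=1$. Thus $a$ centralizes $\gen{\A_j}$, and hence $Y_j$.

If $\ov{Y_j}$ centralized $\ov{N_i^\circ}$, the normal closure of $\ov{Q_i}$, then it would normalize every member of $\A_i$. It would then centralize $Y_i$, which is false. In particular $\ov Q\ne1$, so $\ov Q$ is not normal in $\ov M$. Both groups $\ov{Y_j}$ are quadratic, and $|Y_i:C_{Y_i}(Y_j)|=|\ov{Y_i}|$. So one of them is an offender. The condition on normalizers holds because $Q$ is large.
\end{proof}

\begin{lemma}\label{l:inQ}
If $Y\le Q^\bullet$ and $v\in Y_1\cap\V_2$, then $\ov{Y_2}\le O_p(C_{\ov{N_1}}(v))$.
\end{lemma}
\begin{proof}
For $z\in C_Y(Q)^\natural$ we have $Y\le Q^\bullet\cap C_\L(z)\le O_p(C_\L(z))$. Conjugation gives $Y_2\le O_p(C_\L(v))$.
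\end{proof}

\begin{lemma}\label{l:swap}
Let $p=2$. Suppose that $\ov{Y_2}$ is normal in a Sylow $2$-subgroup of $\ov{N_1}$, and that it is conjugate in $\ov{N_1}$ to the image of $Y_1^{x^{-1}}$. Then the sets
\[
\Gamma_1=\{[Y_1,a]\mid a\in Y_2\}\qquad\text{and}\qquad\Gamma_2=\{[a,Y_2]\mid a\in Y_1\}
\]
are equal.
\end{lemma}
\begin{proof}
A Sylow $2$-subgroup $S_1$ of $N_1$ fixes $Z=[Y_1,Y_2]$, $\Gamma_1$ and $\Gamma_2$. So $Z\in\Delta$, and $S_1$ is a Sylow subgroup of $N_\L(Z)$. For a suitable $m\in N_1$, the element $mx$ maps $Y_1$ to $Y_2$ and $Y_2C_\L(Y_1)$ to $Y_1C_\L(Y_2)$. It therefore lies in $N_\L(Z)$ and interchanges $\Gamma_1$ and $\Gamma_2$. If these sets were distinct, then $\gen{S_1,mx}$ would have a subgroup of index $2$ containing a Sylow $2$-subgroup.
\end{proof}

\subsection{The proof of Theorem~D}
We go through the outcomes of Theorem~\ref{t:QFF}, keeping its notation $J,R,W$. Outside case (A), $\ov Q$ does not centralize $R$, because $R\le\ov{M^\circ}$ is non-abelian.

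\begin{lemma}\label{l:wreath}
In case (A), Theorem~D(3) holds.
\end{lemma}
\begin{proof}
Let $\K'$ be a second such set. Its members are generated by best offenders, so $J'=\gen{\K'}$ is normal in $J$. Suppose that $K'\in\K'$ acts non-trivially on $[Y,K]$, where $K\in\K$. Then $O^p(K)\le[K,J']\le J'$. So $[Y,K]$ is a simple $J'$-module, and it equals $[Y,K']$. It follows that $K'=K$. Hence $\K'=\K$.

The module $Y$ is simple for $M^\circ S$. If $Y=Y_M$, then $Y\le Y_{M^\circ S}\le\Omega Z(O_p(M))=Y$.
\end{proof}

\begin{lemma}\label{l:tensor}
In cases (B) and (C), Theorem~D(4)(d) holds.
\end{lemma}
\begin{proof}
Let $\I_i$ be the set of simple $R_i$-submodules of $W_i$. As $W_i$ is semisimple for $J_i$ and $J_i/R_i$ is a $p$-group, $J_i$ normalizes every member of $\I_i$.

\emph{Step 1: $Y_j$ normalizes every $I\in\I_i$, and $C_{Y_j}(I)=C_{Y_j}(Y_i)$.}
Let $a\in Y_j$ normalize all members of $\I_i$. If $a$ centralizes one of them, then it centralizes $R_i$. It then acts on every member as a scalar of $p$-power order, so $\ov a=1$. Thus, if $\ov a\ne1$, then $[I,a]$ is a non-trivial subgroup of $I$ centralized by $Y_j$, for every $I\in\I_i$. So $Y_j$ normalizes every $I$. It remains to find such an element $a$ for both indices.

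Say $\ov{Y_2}$ is an offender. Then it meets $J_1$ non-trivially, which provides $a\in Y_2$. Now take $I\in\I_1$ and $b\in I\setminus C_I(Y_2)$. Then $|Y_2:C_{Y_2}(b)|\le|[I,Y_2]|<|I|$. So $b$ centralizes a non-trivial element of each member of $\I_2$, and therefore normalizes it.

\emph{Step 2: $R\cong\SL_n(q)$, and case (B) holds.}
Otherwise $W_2$ has a submodule $X$ to which \eqref{e:dual} applies: a member of $\I_2$ in case (B), and $W_2$ itself in case (C). By Step~1, $C_X(I)=C_X(Y_1)$ for all $I\in\I_1$. Hence $1\ne[X,Y_1]=[X,I]\le I$ for all $I\in\I_1$, which is absurd.

So $Y=W$. Choose $I_i\in\I_i$ normalized by a Sylow $p$-subgroup of $N_i$; this is possible since $|\I_i|=(q^m-1)/(q-1)$. As $R_i$ is transitive on $I_i^\natural$, we have $I_i^\natural\subseteq\V_i$. Write $Y_i=I_i\otimes_{K_i}X_i$, where $K_i\cong\bF_q$ and $\dim X_i=m$.

\emph{Step 3: $\ov{M^\circ}\cong\SL_n(q)\circ\SL_m(q)$, and $Y\not\le Q^\bullet$.}
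By Step~1 there is $1\ne v\in[I_1,I_2]\le I_1\cap I_2$. By \eqref{e:both}, $Q_v$ normalizes $I_1$ and $I_2$. On $I_i$ it induces a non-trivial $p$-group that is normalized by $C_{R_i}(v)$. This must be the group of all transvections with centre $K_iv$.

By Lemma~\ref{l:count}, $Y_j$ centralizes $K_iv$. So $Y_j$ is $K_i$-linear, and Step~1 gives $\ov{Y_j}\le R_i$. Moreover $[I_i,Q_v,I_j]=1$ for both indices. The Three Subgroups Lemma yields $[I_1,I_2]=K_1v=K_2v$. Therefore
\[
Z_2=[I_1,Y_2]=v\otimes X_2
\]
is a subspace of $I_1$ of order $q^m$. The group $Q_v$ induces $q^{m-1}$ transformations on $Z_2$, all trivial on $Z_2/K_2v$ and on $K_2v$. Hence the projection of $\ov{Q_v}$ to $\GL(X_2)$ is the group of all transvections with a given centre.

The conjugates of this projection generate a normal subgroup $G$ of $\ov{N_2}$, and $\ov{N_2^\circ}=R_2G$. If their centres span $X_0\le X_2$, then $G=\Hom(X_2/X_0,X_0)\rtimes\SL(X_0)$. As $O_p(G)=1$, we get $G=\SL(X_2)$. If $Y\le Q^\bullet$, then Lemma~\ref{l:inQ} gives $Z_2\le K_1v$, contrary to $m\ge2$.

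\emph{Step 4: $p$ is odd.}
Put $q^{k_i}=|I_i:C_{I_i}(Y_j)|$. The group $\ov{Y_2}$ has order $q^{mk_2}$, and it lies in $\Hom_{K_1}(I_1/C_{I_1}(Y_2),Z_2)$, which has order $q^{mk_1}$. By symmetry $k_1=k_2$, and the two groups are equal. So $\ov{Y_2}$ is determined by a flag in $I_1$, and $\ov{Y_1}$ by a flag of the same type in $I_2$. If $p=2$, then Lemma~\ref{l:swap} applies. But the members of $\Gamma_1$ have the form $I'\otimes X_1$, whereas $Z_2\in\Gamma_2$ does not.
\end{proof}

From now on case (D) holds. Put $K=\End_R(W)$ and $Z=[W_1,W_2]$.

\begin{lemma}\label{l:simple}
\leavevmode
\begin{enumerate}[(a)]
\item $Z\ne1$, and $Y_j$ acts $K_i$-linearly on $W_i$. In particular, $Z$ is a $K_i$-subspace of $W_i$.
\item If $W$ is self-dual, then $|\ov{W_1}|=|Z|=|\ov{W_2}|$, and $\ov{W_j}$ is an offender on $W_i$.
\item Let $R\not\cong3\cdot\Alt(6)$. Then every $p$-central vector $v$ of $W_i$ lies in $\V_i$, and $Q_v$ centralizes no $p$-central vector outside $K_iv$.
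\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\ov{N_i}$ is faithful on $W_i$, we get first $[W_1,Y_2]\ne1$ and then $Z\ne1$. Suppose that some $a\in W_2$ is not $K_1$-linear. Then $[W_1,a]$ spans $W_1$ over $K_1$ and is centralized by $W_2$. So $\ov{W_2}$ embeds in $\operatorname{Aut}(K_1)$, and it has order $p$. Thus $W_1$ centralizes an $\bF_p$-hyperplane of $W_2$. This hyperplane spans $W_2$ over $K_2$, so also $|\ov{W_1}|=p$. Then $|Z|=p$, although $Z$ spans $W_1$. This contradiction shows that $W_j$ is $K_i$-linear. So $Y_j$ centralizes the non-trivial $K_i$-space $Z$, and it is linear too.

(b) This follows from \eqref{e:dual}.

(c) The orbit of $p$-central vectors meets $C_W(S)\le C_Y(Q)$, which gives the first claim. If $Q_v$ centralized a $p$-central vector $v'\notin K_iv$, then $\ov{Q_v}=\ov{Q_{v'}}$ would be normalized by $\gen{C_{R_i}(v),C_{R_i}(v')}=R_i$. Then $[R_i,\ov{Q_v}]\le O_p(R_i)=1$, which is false.
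\end{proof}

\begin{lemma}\label{l:sl}
If $W$ is a natural $\SL_n(q)$-module, then Theorem~D(1) holds.
\end{lemma}
\begin{proof}
We must show that $Y=W$. Otherwise $\ov M\cong\SL_3(2)$ and $|Y|=16$. As $C_Y(R)=1$, the group $R$ is transitive on $Y\setminus W$, with stabilizers of odd order. So every involution of $R$ has a commutator of order $4$ on $Y$. Hence $[Y_1,Y_2]\le W_1\cap W_2$ has order at least $4$, and this forces $|Z|=2$. Take $v\in[Y_1,Y_2]\setminus Z$. By \eqref{e:both}, $Q_v$ normalizes $Z$, and so centralizes it. This contradicts Lemma~\ref{l:simple}(c).
\end{proof}

\begin{lemma}\label{l:sp}
If $W$ is a natural $\Sp_{2n}(q)'$-module, then Theorem~D(2) holds.
\end{lemma}
\begin{proof}
The bound on $|Y:W|$ comes from $H^1(R,W)$, and $[Y,M^\circ]=W$. It remains to prove that $Y\le Q^\bullet$ if $p$ is odd or $W\le Q^\bullet$.

Let $v\in C_W(Q)^\natural$, and put $D=Kv$ and $B=v^\perp$. The group $\ov Q$ is normalized by $C_R(v)$ and lies in the unipotent radical of the stabilizer of $D$ in $\Sp_{2n}(q)$. Let $T$ be the root group of this radical, that is, its centralizer of $B$. By Lemma~\ref{l:simple}(c), $\ov Q\not\le T$. So $\ov QT$ is the whole radical, and
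\[
[W,Q]=B\le Q,\qquad[B,Q]=C_W(Q)=D.
\]
If $p$ is odd, then $Y=W$ and $\ov Q$ is the whole radical, whose centre is $T$. If $p=2$, then $\ov Q$ is elementary abelian, so $[Y,a]\le C_W(a)\le B$ for $1\ne a\in\ov Q$. In both cases $[Y,Q]=B$.

Put $G=N_\L(Q)$, $E=\gen{B^G}$ and $E_0=\gen{D^G}=[E,Q]\le Z(Q)$. We claim that $\ov E\le T$.

Suppose that $W\le Q^\bullet$. The group $N_{N_1}(D)$ normalizes $Q^\bullet$ and is irreducible on $B/D$, so $[B,Q^\bullet]\le D$. Hence $[W,E]\le W\cap E_0=D$, and $\ov E\le T$.

Suppose that $p$ is odd and $\ov{B^g}\not\le T$ for some $g\in G$. Then $D=[B,B^g]\le[Q,B^g]=D^g$, so $D^g=D$ centralizes $Y$. But $\ov{D^g}=[\ov Q,\ov{B^g}]\ne1$. This contradiction proves the claim.

Now $\ov{E_0}=[\ov E,\ov Q]=1$ and $[Y,Q,E]=[B,E]=1$. The Three Subgroups Lemma gives $[Y,E]\le C_W(Q)=D$. So $Y$ centralizes the factors of the $G$-invariant series $Q\ge E\ge E_0\ge1$, and therefore $Y\le O_p(G)=Q^\bullet$.
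\end{proof}

\begin{lemma}\label{l:excl}
The modules for $\SU_n(q)$, $G_2(q)'$, $\Spin_7(q)$ and $3\cdot\Alt(6)$ do not occur.
\end{lemma}
\begin{proof}
Let $R\cong3\cdot\Alt(6)$. Then $Y=W$. By Theorem~\ref{t:BO}(c), both $\ov{Y_i}$ are offenders of order $4$, and Lemma~\ref{l:swap} applies. But $|Z|=16$, so commutation identifies $Z$ with $\ov{Y_1}\otimes\ov{Y_2}$. Hence $\Gamma_1\ne\Gamma_2$, a contradiction.

The other three modules are self-dual, so Lemma~\ref{l:simple}(b) applies. Every vector of $Z^\natural$ is $p$-central in both $W_1$ and $W_2$. Indeed, $Z$ is isotropic in the unitary case, $G_2(q)'$ is transitive on $W^\natural$, and in the spin case $Z$ is a natural $\Sp_4(q)$-module by Theorem~\ref{t:BO}(b). By \eqref{e:both}, the group
\[
L=\gen{\ov{Q_v}\mid v\in Z^\natural}\le\ov{N_1}
\]
normalizes $\ov{W_2}$ and $Z$. It is itself normalized by $N_{R_1}(Z)$. By Lemma~\ref{l:simple}(c), $C_Z(Q_v)\le K_1v$ for all $v\in Z^\natural$.

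For $G_2(q)'$, Theorem~\ref{t:BO}(a) shows that all these $Q_v$ centralize a common $1$-space of $Z$. This is impossible.

For $\Spin_7(q)$, the group $L$ is normal in the parabolic subgroup $N_{R_1}(Z)$, is generated by $p$-elements, and acts non-trivially on $Z$. So it covers $\Sp_4(q)'$. The unipotent radical is the $5$-dimensional orthogonal module for this group, and it has no submodule of order $q^4$. But $\ov{W_2}$ is one.

For $\SU_n(q)$, put $k=\dim_KZ$. The group $\ov{W_2}$ has order $q^{2k}$. It lies in $A=C_{R_1}(Z^\perp)\cap C_{R_1}(W_1/Z)$, the additive group of hermitian $k\times k$ matrices, which has order $q^{k^2}$. So $k\ge2$. If $k\ge3$, then $\ov{M^\circ}=R$ and $L$ induces $\SL(Z)$, which is irreducible on $A$. This would force $k^2=2k$. Hence $k=2$ and $\ov{W_2}=A$. For $w\in W_1\setminus Z^\perp$, the group $[w,W_2]$ now has order $q^3$. But it is a subspace of $W_2$ over $K_2\cong\bF_{q^2}$.
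\end{proof}

\begin{lemma}\label{l:ext}
If $W$ is an exterior square or a half-spin module, then Theorem~D(4)(b) or (4)(c) holds.
\end{lemma}
\begin{proof}
We have $Y=W$, and we must show that $Y\not\le Q^\bullet$. By Theorem~\ref{t:BO}(c), both $\ov{Y_j}$ are offenders. They are unipotent radicals of maximal parabolic subgroups, and so they are generated by root elements. For a root element $a\in R$, every non-trivial vector of $[W,a]$ is $p$-central. Choose $a_1\in Y_1$ and $a_2\in Y_2$ that induce root elements and do not commute. Then $v=[a_1,a_2]$ is $p$-central in both $Y_1$ and $Y_2$.

If $Y\le Q^\bullet$, then Lemma~\ref{l:inQ} gives $\ov{Y_2}\le O_p(C_{R_1}(v))$. Being the only non-trivial offender in this $p$-group, $\ov{Y_2}$ is normal in $C_{R_1}(v)$. But the only maximal parabolic subgroup containing $C_{R_1}(v)$ is the stabilizer of $K_1v$, and $N_{R_1}(\ov{Y_2})$ fixes no $1$-space.
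\end{proof}

\begin{lemma}\label{l:orth}
If $W$ is a natural orthogonal module, then Theorem~D(4)(a) or (5) holds.
\end{lemma}
\begin{proof}
Assume that (4)(a) fails. We first show that $\ov M\cong\Or^\epsilon_{2n}(2)$, and that $[Y_1,Y_2]$ contains a vector $y$ which is non-singular in $W_1$. Recall that $Z$ is isotropic and $|Z|=|\ov{W_2}|$.

Suppose that $Y\ne W$. Then $R\cong\Omega_6^+(2)\cong\Alt(8)$, and $Y$ is the $7$-dimensional quotient of the permutation module. If $a\in Y_j$ moves a letter $c$, then $[Y_1,Y_2]$ contains the non-singular vector $\{c,c^a\}$ of $W_i$, and this vector is fixed by $Y_j$. So the orbits of $\ov{Y_j}$ have length at most $2$. If $k$ of them are non-trivial, then $C_{Y_i}(Y_j)$ has index $2^k$, except that it has index $8$ when $|\ov{Y_j}|=2$ and $k=4$. Whichever $\ov{Y_j}$ is an offender is therefore generated by transpositions. Thus $\ov M\cong\Sym(8)$.

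Suppose that $Y=W$ and $\dim_KZ=1$. Then $\ov{W_2}$ consists of orthogonal transvections with a common centre. So $p=2$ and $q=|Z|=|\ov{W_2}|=2$, and we take $y$ to be this centre.

Suppose that $Y=W$ and $\dim_KZ\ge2$. If $R\cong\Omega_4^-(2)$, then $\ov M\cong\Or_4^-(2)$, and $Z$ contains a non-singular vector because the Witt index is $1$. Otherwise $Y\le Q^\bullet$, since (4)(a) fails. Choose $v\in Z^\natural$ singular in $W_2$. By Lemma~\ref{l:inQ}, $\ov{W_2}$ lies in a $p$-subgroup of the orthogonal group of $W_1$ that fixes $v$ and is normalized by $C_{R_1}(v)$. If $v$ is non-singular in $W_1$, this gives $|\ov{W_2}|\le2<|Z|$. If $v$ is singular in $W_1$, then $\ov{W_2}$ consists of Siegel transformations at $v$, and $|Z|\ge q|\ov{W_2}|$. Both are impossible.

We have now found $y$ and proved (5)(a). Note that $y\in W_2$. If $y$ is singular in $W_2$, then $C_{N_2}(y)$ contains a subgroup of order $|S|$, while $C_{N_1}(y)$ does not. If $y$ is non-singular in $W_2$, then $xm$ centralizes $y$ for some $m\in N_2$, and $xm\notin N_1$. This proves (5)(b). Finally, (5)(c) is Theorem~\ref{t:orth}.
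\end{proof}

\begin{proof}[Proof of Theorem~D]
By Lemma~\ref{l:count}, Theorem~\ref{t:QFF} applies. Case (A) is Lemma~\ref{l:wreath}, and cases (B) and (C) are Lemma~\ref{l:tensor}. Lemmas~\ref{l:sl}--\ref{l:orth} cover all the modules of case (D).
\end{proof}

\end{document}
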